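\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\il}{\Delta_{\infty}}
\newcommand{\ilN}{\Delta_{\infty}^N}
\newcommand{\ue}{u^{\epsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\textnormal{loc}}
\DeclareMathOperator{\diverg}{div}

\begin{document}

\title[A short proof of second order regularity]{A short proof of second order regularity for the general parabolic $p$-Laplace equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng, Parviainen and Sarsa that planar viscosity solutions to
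$$u_t-|Du|^{\gamma}\big(\Delta u+(p-2)\ilN u\big)=0$$
satisfy $D^2u\in L^2_\loc$. It rests on one sum of squares identity and on the fact that $h(Du)\det D^2u$ is a divergence for every smooth weight $h$. The argument has no case distinctions, and it covers the optimal range $1<p<\infty$, $-1<\gamma<1$, which those authors left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In two recent papers \cite{FPS23,FPS24}, Feng, Parviainen and Sarsa investigated the square integrability of the Hessian for viscosity solutions to
\begin{equation}\label{eq:main}
u_t-|Du|^{\gamma}\big(\Delta u+(p-2)\ilN u\big)=0.
\end{equation}
Here $1<p<\infty$, $\gamma>-1$, and
$$\ilN u:=|Du|^{-2}\il u,\qquad \il u:=\la Du,D^2uDu\ra.$$
The choice $\gamma=p-2$ gives the parabolic $p$-Laplace equation, and $\gamma=0$ gives its normalized counterpart. The main theorem of \cite{FPS23} is a local $L^2$-estimate for $D^2u$ in two space dimensions, under either of the assumptions
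\begin{itemize}
\item[(i)] $1<p\le5$ and $-1<\gamma<1$;
\item[(ii)] $1<p<\infty$ and $-1<\gamma<\sqrt2-\frac12$.
\end{itemize}
The range $3\le p\le40$, $-1<\gamma<1$ was added in \cite{FPS24}. Our aim is to give a simpler proof of these results.

The proofs in \cite{FPS23,FPS24} combine four divergence structures with constant weights. The weights must be tuned, separately in each range, so that a certain quadratic form is positive definite uniformly in the regularization. The obstacle is the mixed term of this form. We remove that term by subtracting a multiple of $\det D^2u$ whose coefficient depends on the gradient. Such a multiple is always a divergence, and what remains is a sum of squares. Nothing has to be tuned, and the extra restrictions on the parameters disappear.

\begin{theorem}\label{thm:main}
Let $n=2$, $1<p<\infty$ and $-1<\gamma<1$. Every viscosity solution $u\colon\Omega_T\to\R$ to \eqref{eq:main} has a weak spatial Hessian $D^2u\in L^2_\loc(\Omega_T)$. There is $C=C(p,\gamma)>0$ such that
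\begin{equation}\label{eq:main-estimate}
\int_{Q_r}|D^2u|^2\,dxdt\le\frac{C}{r^2}\Big(\int_{Q_{2r}}|Du|^2\,dxdt+\int_{Q_{2r}}|Du|^{2-\gamma}\,dxdt\Big)
\end{equation}
for all concentric parabolic cylinders $Q_r\subset Q_{2r}\Subset\Omega_T$.
\end{theorem}

\begin{corollary}[Time derivative]\label{cor:time}
If in addition $\gamma\ge0$, then $u$ has a weak time derivative $u_t\in L^2_\loc(\Omega_T)$.
\end{corollary}

These statements contain Theorem 1.1 and Corollary 1.2 of \cite{FPS23}, and they answer the question raised there about the full range of parameters. The condition $\gamma<1$ cannot be relaxed. Indeed, by \cite[Example 5.1]{FPS23} the function $kt+|x_1|^{(\gamma+2)/(\gamma+1)}$ is a solution for a suitable constant $k$. Its Hessian is of size $|x_1|^{-\gamma/(\gamma+1)}$, which is not locally square integrable when $\gamma\ge1$.

We now place the argument among earlier work. For $\gamma=p-2$, Dong, Peng, Zhang and Zhou \cite{DPZZ20} proved $D^2u\in L^2_\loc$ in the sharp range $1<p<3$, and weighted estimates were obtained in \cite{FPS22}. For $\gamma=0$, H{\o}eg and Lindqvist \cite{HL20} treated $\frac65<p<\frac{14}5$, and \cite{DPZZ20} covers all $p>1$ in the plane. Lee and Yun \cite{LY26} have recently shown that $u_t$ is even locally bounded when $\gamma=0$; see their paper also for the earlier result for $\gamma>0$. The viscosity theory of \eqref{eq:main} is due to Ohnuma and Sato \cite{OS97}, and the gradient estimates to Imbert, Jin and Silvestre \cite{IJS19}.

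The closest work is \cite{FPS23}. From it we take the scheme of regularizing, localizing and passing to the limit, the multiplier $\diverg((|Du|^2+\epsilon)^{-\gamma/2}Du)$, and the goal of making the mixed term vanish; see Lemmas 4.3, 5.2 and 6.4 there. The use of $\det D^2u$ in planar Hessian estimates goes back to Bernstein; see also Talenti \cite{T66}. Koch, Zhang and Zhou \cite{KZZ19} used it for infinity harmonic functions, and versions with power weights appear in \cite{DPZZ22}. The divergence structure with a general weight is itself a classical property of Jacobians. Our contribution is the observation that this freedom in the weight removes the difficulty caused by the regularization. No lemma of \cite{FPS23,FPS24} is assumed in our proofs.

Section \ref{sec:prelim} fixes the notation and states the approximation result that we quote. Section \ref{sec:plan} describes the idea. The pointwise estimate is proved in Section \ref{sec:key}, and Theorem \ref{thm:main} and Corollary \ref{cor:time} are deduced in Section \ref{sec:limit}. The appendix, which is not needed for these results, extends the estimate to nonlinear functions of the gradient.

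\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^2$ is a domain, $\Omega_T:=\Omega\times(0,T)$, and
$$Q_r=Q_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0].$$
The operators $D$, $D^2$, $\Delta$ and $\diverg$ act in the space variables, and $|D^2u|^2=\sum_{i,j}u_{x_ix_j}^2$. We write $A\Subset U$ if the closure of $A$ is a compact subset of $U$.

We use the same notion of solution as \cite{FPS23}, namely that of \cite{OS97}. Write \eqref{eq:main} as $u_t=F(Du,D^2u)$. A function $\varphi\in C^2(\Omega_T)$ is called admissible if, near each point $(x_0,t_0)$ where $D\varphi=0$,
$$|\varphi(x,t)-\varphi(x_0,t_0)-\varphi_t(x_0,t_0)(t-t_0)|\le f(|x-x_0|)+\sigma(t-t_0)$$
with $f$ and $\sigma$ of the following kind. The function $f\in C^2([0,\infty))$ satisfies $f(0)=f'(0)=f''(0)=0$, $f''>0$ on $(0,\infty)$, and $F\big(D(f(|x|)),D^2(f(|x|))\big)\to0$ as $x\to0$. The function $\sigma\in C^1(\R)$ is even, positive away from $0$, and $\sigma(0)=0$.

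\begin{definition}
A function $u\in C(\Omega_T)$ is a viscosity solution to \eqref{eq:main} if the following holds for both $w=u$ and $w=-u$. At every point where an admissible $\varphi$ touches $w$ strictly from below, $\varphi_t\ge F(D\varphi,D^2\varphi)$ if $D\varphi\ne0$, and $\varphi_t\ge0$ if $D\varphi=0$.
\end{definition}

The definition enters only through the standard approximation by solutions to
\begin{equation}\label{eq:reg}
v_t=(|Dv|^2+\epsilon)^{\gamma/2}\Big(\Delta v+(p-2)\frac{\il v}{|Dv|^2+\epsilon}\Big),\qquad 0<\epsilon<1.
\end{equation}

\begin{lemma}[Approximation, \cite{IJS19}]\label{lem:approx}
Let $1<p<\infty$ and $\gamma>-1$. Let $u$ be a viscosity solution to \eqref{eq:main} in $\Omega_T$, and let $U$ be the interior of a cylinder $Q_\rho\Subset\Omega_T$. Then \eqref{eq:reg} has a solution $\ue\in C^\infty(U)\cap C(\overline U)$ that equals $u$ on the parabolic boundary, and for every compact $K\subset U$,
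$$\lim_{\epsilon\to0}\|\ue-u\|_{L^\infty(K)}=0\qquad\text{and}\qquad\sup_{0<\epsilon<1}\|D\ue\|_{L^\infty(K)}<\infty.$$
\end{lemma}

Existence and convergence are the approximation procedure of \cite[Section 5]{IJS19}, which relies on the comparison and stability theorems of \cite{OS97}. The gradient bound is \cite[Corollary 2.4]{IJS19} combined with the maximum principle. These results are stated on fixed cylinders, and they transfer by translation and the scaling $\rho^{-1}v(\rho x,\rho^2t)$, which preserves both equations.

Lemma \ref{lem:approx} is the only result quoted in the proof of Theorem \ref{thm:main}. It carries no Hessian bound, as it also holds for $\gamma\ge1$. The proof in \cite{FPS23} uses the same approximation together with the deeper uniform H\"older estimate for $D\ue$, which we do not need for Theorem \ref{thm:main}.

\section{Plan of proof}\label{sec:plan}

For a smooth solution $v$ to \eqref{eq:reg}, set
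\begin{equation}\label{eq:notation}
\mu:=(|Dv|^2+\epsilon)^{1/2},\quad \theta:=\frac{|Dv|^2}{\mu^2}\in[0,1),\quad P:=1+(p-2)\theta,\quad R:=1-\gamma\theta.
\end{equation}
We multiply \eqref{eq:reg} by $\diverg(\mu^{-\gamma}Dv)$. The left side becomes a divergence in space and time. The right side becomes $(Pa+c)(Ra+c)$, where $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ is the Hessian in a basis aligned with $Dv$. Expanding the products shows that
\begin{equation}\label{eq:squares}
(Pa+c)(Ra+c)-(P+R)(ac-b^2)=PR\,a^2+(P+R)\,b^2+c^2.
\end{equation}
The right side controls $|D^2v|^2$ as soon as $p>1$ and $\gamma<1$. The subtracted term has the form $h(Dv)\det D^2v$ with $h$ bounded. We show that it is the divergence of a field of size $|Dv||D^2v|$, so one integration by parts gives the estimate.

For comparison, the two spatial divergence structures used in \cite[Section 6]{FPS23} are equal to $-2\det D^2v$ and $-2(1-\theta)^2\det D^2v$. The weight $P+R$ is affine in $\theta$, so no combination of these with constant coefficients produces it, unless $\gamma=p-2$.

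\section{A hidden divergence structure and the key estimate}\label{sec:key}

\begin{lemma}[Weighted determinant]\label{lem:det}
Let $h\in C^\infty(\R^2)$ and $H(\xi):=\int_0^{\xi_1}h(\tau,\xi_2)\,d\tau$. Then every smooth function $v$ satisfies
$$h(Dv)\det D^2v=\diverg Y,\qquad\text{where}\quad Y:=H(Dv)\,(v_{x_2x_2},-v_{x_1x_2}).$$
If $h$ is bounded, then $|Y|\le\|h\|_{L^\infty}|Dv||D^2v|$.
\end{lemma}

\begin{proof}
The field $(v_{x_2x_2},-v_{x_1x_2})$ is divergence free. Hence, by the chain rule,
\begin{align*}
\diverg Y&=(H_{\xi_1}v_{x_1x_1}+H_{\xi_2}v_{x_1x_2})\,v_{x_2x_2}-(H_{\xi_1}v_{x_1x_2}+H_{\xi_2}v_{x_2x_2})\,v_{x_1x_2}\\
&=H_{\xi_1}(Dv)\det D^2v.
\end{align*}
It remains to note that $H_{\xi_1}=h$ and $|H(\xi)|\le\|h\|_{L^\infty}|\xi|$.
\end{proof}

\begin{lemma}[Key estimate]\label{lem:key}
Let $1<p<\infty$, $-1<\gamma<1$, and
$$\lambda:=\min\{1,p-1\}\cdot\min\{1,1-\gamma\}>0.$$
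For every smooth solution $v$ to \eqref{eq:reg} there is a smooth vector field $X$ such that
\begin{equation}\label{eq:key}
\lambda|D^2v|^2+\frac{(\mu^{2-\gamma})_t}{2-\gamma}\le\diverg X\qquad\text{and}\qquad|X|\le5p\,|Dv||D^2v|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:notation},
\begin{equation}\label{eq:PR}
\min\{1,p-1\}\le P\le p\qquad\text{and}\qquad\min\{1,1-\gamma\}\le R\le2.
\end{equation}
Let $Y$ be the field of Lemma \ref{lem:det} for the weight
$$h(\xi):=2+(p-2-\gamma)\frac{|\xi|^2}{|\xi|^2+\epsilon},$$
which satisfies $h(Dv)=P+R$ and $0<h\le p+2$. Define
$$X:=v_t\,\mu^{-\gamma}Dv-Y.$$
Since $\mu^{-\gamma}\la Dv,Dv_t\ra=(\mu^{2-\gamma})_t/(2-\gamma)$, we have
\begin{equation}\label{eq:divX}
\diverg X-\frac{(\mu^{2-\gamma})_t}{2-\gamma}=v_t\diverg(\mu^{-\gamma}Dv)-(P+R)\det D^2v.
\end{equation}

We evaluate the right side at a fixed point. Choose an orthonormal basis $e_1,e_2$ with $Dv=|Dv|e_1$ at that point; any basis will do if $Dv=0$. Let $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ be the matrix of $D^2v$ in this basis. Then $\Delta v=a+c$, $\mu^{-2}\il v=\theta a$ and $\det D^2v=ac-b^2$. Equation \eqref{eq:reg} and the chain rule give
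\begin{equation}\label{eq:factors}
\begin{aligned}
v_t&=\mu^{\gamma}(Pa+c),\\
\diverg(\mu^{-\gamma}Dv)&=\mu^{-\gamma}(\Delta v-\gamma\mu^{-2}\il v)=\mu^{-\gamma}(Ra+c).
\end{aligned}
\end{equation}
By \eqref{eq:squares} and \eqref{eq:PR}, the right side of \eqref{eq:divX} is therefore
$$PR\,a^2+(P+R)\,b^2+c^2\ge\lambda(a^2+2b^2+c^2)=\lambda|D^2v|^2.$$
Finally, $\mu^{-\gamma}|v_t|=|Pa+c|\le(p+1)|D^2v|$ and $|Y|\le(p+2)|Dv||D^2v|$. As $2p+3\le5p$, the bound for $X$ follows.
\end{proof}

\section{Removing the smoothness assumption}\label{sec:limit}

\subsection{The regularized equation}
Integrating the key estimate gives a bound that is uniform in $\epsilon$.

\begin{proposition}\label{prop:reg}
Let $1<p<\infty$ and $-1<\gamma<1$, and let $v$ be a smooth solution to \eqref{eq:reg} in a neighborhood of $\overline{Q}_{2r}$. Then, with $C=C(p,\gamma)$,
\begin{equation}\label{eq:reg-estimate}
\int_{Q_r}|D^2v|^2\,dxdt\le\frac{C}{r^2}\int_{Q_{2r}}\Big(|Dv|^2+(|Dv|^2+\epsilon)^{\frac{2-\gamma}2}\Big)\,dxdt.
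\end{equation}
\end{proposition}

\begin{proof}
Take a smooth cutoff $0\le\phi\le1$ that equals $1$ in $Q_r$, vanishes near the parabolic boundary of $Q_{2r}$, and satisfies $|D\phi|^2+|\phi_t|\le C/r^2$. Multiply the first inequality in \eqref{eq:key} by $\phi^2$ and integrate by parts over $Q_{2r}$. The boundary term at the final time appears on the left and is nonnegative, so we may omit it. This gives
\begin{align*}
\lambda\int_{Q_{2r}}|D^2v|^2\phi^2\,dxdt
&\le10p\int_{Q_{2r}}|Dv||D^2v|\,\phi|D\phi|\,dxdt\\
&\quad+\frac2{2-\gamma}\int_{Q_{2r}}\mu^{2-\gamma}\phi|\phi_t|\,dxdt.
\end{align*}
By Young's inequality,
$$10p\,|Dv||D^2v|\,\phi|D\phi|\le\frac\lambda2|D^2v|^2\phi^2+\frac{50p^2}{\lambda}|Dv|^2|D\phi|^2.$$
Absorbing the Hessian term into the left side proves \eqref{eq:reg-estimate}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $Q_{2r}\Subset\Omega_T$, choose a slightly larger cylinder $Q_\rho\Subset\Omega_T$, with a slightly later final time, whose interior $U$ contains $\overline Q_{2r}$. Let $\ue$ be as in Lemma \ref{lem:approx}. The gradients $D\ue$ are bounded in $L^\infty_\loc(U)$, so Proposition \ref{prop:reg} and a finite covering show that the Hessians $D^2\ue$ are bounded in $L^2_\loc(U)$. Since $\ue\to u$ locally uniformly, it follows that $Du\in L^\infty_\loc(U)$, $D^2u\in L^2_\loc(U)$, and $D^2\ue\rightharpoonup D^2u$ weakly in $L^2_\loc(U)$.

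The gradients converge strongly. Indeed, for $w:=\ue-u$ and $0\le\psi\in C_0^\infty(U)$,
$$\int_U\psi|Dw|^2\,dxdt=-\int_Uw\,\big(\psi\Delta w+\la D\psi,Dw\ra\big)\,dxdt\longrightarrow0,$$
because $w\to0$ uniformly on the support of $\psi$ and the bracket is bounded in $L^2$. Thus $D\ue\to Du$ almost everywhere in $Q_{2r}$ along a sequence $\epsilon\to0$. We pass to the limit in \eqref{eq:reg-estimate} with $v=\ue$, using weak lower semicontinuity on the left and bounded convergence on the right. The result is \eqref{eq:main-estimate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
By \eqref{eq:factors}, we have $|\ue_t|\le(p+1)(|D\ue|^2+\epsilon)^{\gamma/2}|D^2\ue|$. For $\gamma\ge0$ the right side is bounded in $L^2_\loc(U)$. Hence the distributional limit $u_t$ of $\ue_t$ belongs to $L^2_\loc(U)$.
\end{proof}

\appendix

\section{Nonlinear functions of the gradient}

The same identity gives the planar estimate of \cite[Theorem 1.2]{FPS24} for every $s>\gamma+1-p$. This range is optimal by \cite[Example 5.1]{FPS23}, and reaching it was left open in \cite{FPS24}. Here, and only here, we also quote from \cite[Section 4]{IJS19} that the gradients $D\ue$ in Lemma \ref{lem:approx} are locally H\"older continuous, uniformly in $\epsilon$. In particular, $D\ue\to Du$ locally uniformly.

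\begin{theorem}
Let $n=2$, $1<p<\infty$, $\gamma>-1$ and $s>\gamma+1-p$, and let $u$ be a viscosity solution to \eqref{eq:main} in $\Omega_T$. Then $|Du|^{\frac{p-2+s}2}Du$, understood as $0$ where $Du=0$, has weak spatial derivatives in $L^2_\loc(\Omega_T)$, and
$$\int_{Q_r}\big|D\big(|Du|^{\frac{p-2+s}2}Du\big)\big|^2dxdt\le\frac{C(p,\gamma,s)}{r^2}\int_{Q_{2r}}\big(|Du|^{p+s}+|Du|^{p+s-\gamma}\big)\,dxdt$$
whenever $Q_{2r}\Subset\Omega_T$. Moreover, $u_t\in L^2_\loc(\Omega_T)$.
\end{theorem}

\begin{proof}
Put $\alpha:=p-2+s$, so that $\alpha>\gamma-1>-2$, and let $v=\ue$. Keep $\mu$, $\theta$ and $P$ as in \eqref{eq:notation}, but now take
$$R:=1+(\alpha-\gamma)\theta\ge\min\{1,1+\alpha-\gamma\}>0.$$
As in \eqref{eq:factors}, $v_t\diverg(\mu^{\alpha-\gamma}Dv)=\mu^\alpha(Pa+c)(Ra+c)$. Define
$$h(\xi):=(|\xi|^2+\epsilon)^{\frac\alpha2}\Big(2+\frac{(p-2+\alpha-\gamma)|\xi|^2}{|\xi|^2+\epsilon}\Big),\qquad V(\xi):=\xi\int_0^1\tau h(\tau\xi)\,d\tau.$$
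Then $h(Dv)=\mu^\alpha(P+R)$ and $\diverg_\xi V=\int_0^1\frac{d}{d\tau}\big(\tau^2h(\tau\xi)\big)\,d\tau=h$. Since $\alpha>-2$,
$$|V(Dv)|\le C\mu^{\alpha+1}\int_0^1\tau\max\{1,\tau^\alpha\}\,d\tau\le C\mu^{\alpha+1}.$$
The symmetric matrix $A:=\Delta v\,I-D^2v$ has divergence free rows and satisfies $AD^2v=(\det D^2v)I$. Hence $\diverg\big(AV(Dv)\big)=h(Dv)\det D^2v$. For $X:=v_t\mu^{\alpha-\gamma}Dv-AV(Dv)$, identity \eqref{eq:squares} now gives
$$\lambda'\mu^\alpha|D^2v|^2+\frac{(\mu^{\alpha+2-\gamma})_t}{\alpha+2-\gamma}\le\diverg X,\qquad|X|\le C\mu^{\alpha+1}|D^2v|,$$
where $\lambda':=\min\{1,p-1\}\min\{1,1+\alpha-\gamma\}$. The exponents $\alpha+2$ and $\alpha+2-\gamma$ are positive, and the cutoff argument of Proposition \ref{prop:reg} yields
\begin{equation}\label{eq:weighted}
\int_{Q_r}\mu^\alpha|D^2v|^2\,dxdt\le\frac C{r^2}\int_{Q_{2r}}\big(\mu^{\alpha+2}+\mu^{\alpha+2-\gamma}\big)\,dxdt.
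\end{equation}

We have $|D(\mu^{\alpha/2}Dv)|^2\le C\mu^\alpha|D^2v|^2$. As $\epsilon\to0$, both $\mu\to|Du|$ and $\mu^{\alpha/2}Dv\to|Du|^{\alpha/2}Du$ locally uniformly. The asserted estimate follows from \eqref{eq:weighted} by weak compactness and lower semicontinuity. Finally, $\alpha=2\gamma$ is an allowed choice because $\gamma>-1$. Since $|v_t|^2\le C\mu^{2\gamma}|D^2v|^2$, estimate \eqref{eq:weighted} then bounds $\ue_t$ in $L^2_\loc$, and so $u_t\in L^2_\loc(\Omega_T)$.
\end{proof}

\end{document}
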